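# A short proof of the phase transitions of the XY model on supercritical percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dario and Garban proved that, for every $p>p_c$, the low-temperature XY model on Bernoulli percolation has polynomially decaying correlations in $d=2$ and long-range order in $d\ge3$. We give a short proof that is the same in every dimension. It rests on one elementary inequality: a strongly coupled XY path that is missing with small probability is better than a Villain edge, and the allowed probability does not depend on the length of the path. This bounds the disordered model below by the pure Villain model on $\mathbb Z^d$. We also recover Dario and Garban's high-density and Poisson–Voronoi theorems.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with its uniform probability measure. On a finite multigraph with couplings $J_{uv}\ge0$, the XY model has density proportional to $\prod_{uv}e^{J_{uv}\cos(\theta_u-\theta_v)}$. Write
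$$G_J(x,y)=\langle\cos(\theta_x-\theta_y)\rangle .$$
On an infinite graph, $G_J$ is the increasing limit over finite subgraphs, that is, we use free boundary conditions.

The Villain model at inverse temperature $1/(2t)$ uses instead the edge weight
$$v_t(s)=\sum_{r\in\mathbb Z}e^{-tr^2}e^{irs}=\sqrt{\pi/t}\,\sum_{j\in\mathbb Z}e^{-(s+2\pi j)^2/(4t)}>0 .$$
Let $V_t(z)=\langle\cos(\theta_0-\theta_z)\rangle$ be its two-point function on the full lattice $\mathbb Z^d$, again with free boundary conditions.

Consider Bernoulli bond or site percolation on $\mathbb Z^d$. Let $\omega_{uv}$ be the indicator that the edge $uv$ is open. In the site model this means that both endpoints are open. Let $\rho(p)$ be the probability that $0$ lies in an infinite cluster.

We write $|\cdot|$ for the sup norm and $\Lambda_L=\{-L,\dots,L\}^d$. For $y\in\mathbb R^d$, the point $[y]\in\mathbb Z^d$ is obtained by rounding each coordinate away from zero.

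**Theorem 1.** *Let $d\ge2$ and $p>p_c$, for site or bond percolation. For every $t>0$ there are $L,\beta_0<\infty$ such that*
$$\mathbb E_p\,G_{\beta\omega}(0,x)\ \ge\ \rho(p)^2\,V_t([x/L])\qquad\text{for all }\beta\ge\beta_0,\ x\in\mathbb Z^d. \tag{1}$$
*Consequently, for every sufficiently large $\beta$ there are $c,C,\kappa>0$ such that, for all $x\ne0$,*
$$\frac c{|x|}\le \mathbb E_p\,G_{\beta\omega}(0,x)\le \frac C{|x|^{\kappa}}\quad(d=2),\qquad\quad \mathbb E_p\,G_{\beta\omega}(0,x)\ge c\quad(d\ge3). \tag{2}$$

### Previous work

Statement (2) is the main theorem of Dario and Garban [DG, Theorem 1.3]. They treat $p$ near $1$ by Wells' inequality [W] and reach all $p>p_c$ by coarse-graining. The difficulty is that making bad blocks rare makes the paths between blocks long.

They therefore introduce a two-temperature model on a subdivided lattice and prove both phase transitions afresh for it:

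- In $d=2$ they adapt [vEL], using a triangulation, delocalisation of a dual height function, and the Lieb–Rivasseau and Messager–Miracle-Solé inequalities.
- In $d\ge3$ they adapt [GS], using Nishimori disorder, unpredictable paths, and the Messager–Miracle-Solé–Pfister inequality.

Dario, van Engelenburg and Garban [DvEG] proved the analogous theorem for the Villain model, again building on the arguments of [vEL, GS]. They also treat mixtures of Villain weights, of which the XY weight is one. Pei [Pe] gave a short convexity proof for weak dilution, valid at every $\beta$ above the pure critical point. For the whole range $p>p_c$, that paper takes the theorem of [DG] as an input. I know of no earlier proof of (2) shorter than the original.

### What is new

The new ingredient is Lemma 3, which compares a randomly deleted XY path with a single Villain edge. Its proof is a row-sum estimate for an explicit matrix. It yields the comparison (1), which is also new.

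The lemma replaces Wells' inequality, the two-temperature model, and both of the arguments listed above. The only phase transition we quote is the classical one for the homogeneous Villain model. The coarse-graining follows the idea of [DG] and uses the same percolation facts, but no result of [DG], [DvEG] or [Pe] is used.

Sections 2–4 prove Theorem 1. Section 5 derives the other main results of [DG].

### Results quoted

**(A) The pure Villain model.** For small $t>0$ there is $c>0$ such that, for all $z\neq 0$, $V_t(z)\ge c/|z|$ if $d=2$ and $V_t(z)\ge c$ if $d\ge3$. This is due to Fröhlich and Spencer [FS1, FS2]. See also [AHPS] for $d=2$.

**(B) Local uniqueness** ([PP, Pi]; see also [Gr, §7.4]). Let $p>p_c$. With probability tending to $1$ as $L\to\infty$, any two open paths in $\Lambda_{3L}$ of diameter at least $L$ are joined by an open path in $\Lambda_{3L}$.

**(C) Domination by product measures** [LSS]. Call a random set $S\subset\mathbb Z^d$ *$\ell$-dependent* if its restrictions to any two sets at distance greater than $\ell$ are independent. For all $d,\ell$ and $q<1$ there is $\eta>0$ such that every $\ell$-dependent $S$ with $\inf_z\mathbb P(z\in S)\ge1-\eta$ stochastically dominates site percolation of density $q$.

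**(D) The McBryan–Spencer bound** [MS], used only for upper bounds. For every real function $\varphi$ on the vertices,
$$G_J(x,y)\le\exp\Big(\varphi_x-\varphi_y+\sum_{uv}J_{uv}\big(\cosh(\varphi_u-\varphi_v)-1\big)\Big).$$
In particular, for any constant coupling $\beta$ on $\mathbb Z^2$, $G_\beta(0,x)\le C|x|^{-\kappa}$ for some $C,\kappa>0$.

## 2. Ginibre's argument for two weights

A *weight* is a smooth, even, strictly positive function $W$ on $\mathbb T^X$, where $X$ is a finite set. Let $\langle\cdot\rangle_W$ be the expectation under the density proportional to $W$. Write $W\succeq W'$ if the kernel
$$(\alpha,\gamma)\longmapsto W(\alpha-\gamma)\,W'(\alpha+\gamma)$$
is positive semidefinite. Note that $W\succeq W$ is not automatic.

By Schur's product theorem, $W_1\succeq W_1'$ and $W_2\succeq W_2'$ imply $W_1W_2\succeq W_1'W_2'$. So for products of edge weights, the relation can be checked edge by edge on $\mathbb T$.

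**Lemma 2** (Ginibre's duplication argument [Gi])**.** *If $W\succeq W'$, then $\langle\cos(\theta_x-\theta_y)\rangle_W\ge\langle\cos(\theta_x-\theta_y)\rangle_{W'}$.*

*Proof.* The difference is a positive multiple of
$$\iint\big(\cos(\theta_x-\theta_y)-\cos(\theta'_x-\theta'_y)\big)W(\theta)W'(\theta')\,d\theta\,d\theta' .$$
Substitute $(\theta,\theta')=(\alpha-\gamma,\alpha+\gamma)$. This map is a surjective homomorphism of the torus, so it preserves the uniform measure. The integral becomes
$$2\iint\sin(\alpha_x-\alpha_y)\sin(\gamma_x-\gamma_y)\,W(\alpha-\gamma)W'(\alpha+\gamma)\,d\alpha\,d\gamma\ \ge0.\qquad\square$$

**XY weights.** If $J\ge J'\ge0$, then $e^{J\cos}\succeq e^{J'\cos}$. Indeed, the kernel is the exponential of the positive semidefinite kernel
$$(J+J')\cos\alpha\cos\gamma+(J-J')\sin\alpha\sin\gamma .$$
Hence $G_J$ is nondecreasing in $J$, and in particular nonnegative. Identifying two vertices does not decrease it, since this amounts to joining them by a coupling that tends to infinity.

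**A matrix criterion.** For weights $w(s)=\sum a_ke^{iks}$ and $w'(s)=\sum a'_re^{irs}$ on $\mathbb T$,
$$w(\alpha-\gamma)\,w'(\alpha+\gamma)=\sum_{k,r}a_ka'_r\,e^{i(k+r)\alpha}\,e^{-i(k-r)\gamma}.$$
So $w\succeq w'$ if and only if the symmetric $\mathbb Z\times\mathbb Z$ matrix
$$M_{k+r,\,k-r}=a_k\,a'_r,\qquad M_{jl}=0\ \text{ if }j-l\text{ is odd}, \tag{3}$$
is positive semidefinite on finitely supported vectors.

**Villain weights.** For $w=w'=v_t$, the nonzero entries are $M_{jl}=e^{-tj^2/2}e^{-tl^2/2}$. Thus $M$ consists of two positive rank-one blocks, one for each parity, and $v_t\succeq v_t$. Also $v_t\succeq1$, because then $M$ is diagonal and positive. In particular the limit defining $V_t$ is increasing.

## 3. Replacing a path by a Villain edge

Write $e^{b\cos s}=\sum_kI_k(b)e^{iks}$. Suppose two vertices $u,u'$ are joined by a path of $n$ XY edges of coupling $b$, whose interior vertices have no other neighbours. Integrating out the interior spins is a convolution. Up to a constant, it leaves the single edge weight
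$$w_{n,b}(s)=\sum_k\Big(\frac{I_k(b)}{I_0(b)}\Big)^{n}e^{iks},\qquad s=\theta_u-\theta_{u'} .$$

Given a weight $W$ and vertices $u,u',x,y$, let $Z[w]$ be the integral of $W(\theta)\,w(\theta_u-\theta_{u'})$. Let $g[w]$ be the expectation of $\cos(\theta_x-\theta_y)$ under this weight. The choice $w=1$ means that the edge is absent.

**Lemma 3.** *For every $t>0$ there is $\varepsilon=\varepsilon(t)\in(0,1)$ with the following property. For every $n\ge1$ there is $b=b(t,n)>0$ such that, for all $W\succeq W$ and all $u,u',x,y$,*
$$(1-\varepsilon)\,g[w_{n,b}]+\varepsilon\,g[1]\ \ge\ g[v_t].$$

*Proof.* Let $m=\min v_t>0$. By dominated convergence, choose $\delta\in(0,t)$ with
$$\sum_{r\in\mathbb Z}e^{-tr^2}\big(e^{\delta r^2}-1\big)\le\frac m2 . \tag{4}$$
Define $\varepsilon$ by
$$\frac{\varepsilon}{1-\varepsilon}\sum_{k\in\mathbb Z}e^{-\delta|k|}=\frac m2 . \tag{5}$$
These constants depend only on $t$.

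The ratio $I_1(b)/I_0(b)$ is the mean of $\cos s$ under the weight $e^{b\cos s}$. It is continuous, equals $0$ at $b=0$, and tends to $1$ as $b\to\infty$. So we can choose $b$ with $I_1(b)/I_0(b)=e^{-\delta/n}$. Put $w=w_{n,b}$. Its Fourier coefficients $a_k>0$ satisfy $a_0=1$ and $a_{\pm1}=e^{-\delta}$.

*Step 1: bounds on the coefficients.* We have
$$1\le\frac{I_k^2}{I_{k-1}I_{k+1}}\le\frac{I_0^2}{I_1^2}\qquad(k\in\mathbb Z).$$
The left inequality is the classical log-concavity of $(I_k)$. It holds because $(I_k)$ is the convolution of the log-concave sequence $((b/2)^j/j!)_{j\ge0}$ with its reflection. The right inequality follows from $e^{b\cos}\succeq e^{b\cos}$: the principal minor of (3) with indices $k\pm1$ is $I_{k+1}I_{k-1}I_0^2-I_k^2I_1^2\ge0$.

Therefore $\Delta_k:=2\log a_k-\log a_{k-1}-\log a_{k+1}$ lies in $[0,2\delta]$. Now
$$2\log a_k-\log a_{k+r}-\log a_{k-r}=\sum_{|j|<|r|}(|r|-|j|)\,\Delta_{k+j},$$
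and the coefficients on the right sum to $r^2$. Hence
$$1\le\frac{a_k}{\sqrt{a_{k+r}\,a_{k-r}}}\le e^{\delta r^2}\qquad(k,r\in\mathbb Z). \tag{6}$$
Concavity of $\log a_k$ also gives $a_k\le e^{-\delta|k|}$, so
$$\max w\le\sum_ke^{-\delta|k|}. \tag{7}$$

*Step 2: $w+\lambda\succeq v_t$ for every $\lambda\in[0,m/2]$.* Take the matrix (3) of this pair and divide its $(j,l)$ entry by $\sqrt{a_ja_l}$. This does not affect positive semidefiniteness. The result is $T+R$, where
$$T_{k+r,k-r}=e^{-tr^2},\qquad R_{k+r,k-r}=e^{-tr^2}\left(\frac{a_k+\lambda\mathbf 1_{k=0}}{\sqrt{a_{k+r}\,a_{k-r}}}-1\right),$$
and all other entries vanish.

On each parity class, $T$ is the Toeplitz matrix with symbol $v_t\ge m$. So $T\ge m\,\mathrm{Id}$ by Parseval's identity.

The matrix $R$ is symmetric, and its entries are nonnegative by (6). Each row has one entry for each $r\in\mathbb Z$, and exactly one of these has $k=0$. By (6), (4) and $a_0=1$, each row sum is at most
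$$\sum_re^{-tr^2}\big(e^{\delta r^2}-1\big)+\lambda\max_re^{-(t-\delta)r^2}\le\frac m2+\lambda\le m .$$
Thus $R\ge-m\,\mathrm{Id}$, and $T+R\ge0$.

*Step 3: the constant $\lambda$ is the missing edge.* Take
$$\lambda=\frac{\varepsilon}{1-\varepsilon}\cdot\frac{Z[w]}{Z[1]} .$$
Since $Z[w]\le Z[1]\max w$, (5) and (7) give $\lambda\le m/2$. By the choice of $\lambda$,
$$(1-\varepsilon)\,g[w]+\varepsilon\,g[1]=\frac{Z[w]\,g[w]+\lambda Z[1]\,g[1]}{Z[w]+\lambda Z[1]}=g[w+\lambda].$$
By Step 2 and Lemma 2, this is at least $g[v_t]$. $\square$

## 4. Proof of Theorem 1

Let $e_1,\dots,e_d$ be the unit vectors.

**Proposition 4.** *For all $d,\ell,t$ there is $\eta>0$ with the following property. Let $J$ be random couplings on a random locally finite graph, let $(h(z))_{z\in\mathbb Z^d}$ be random vertices, and let $S\subset\mathbb Z^d$ be $\ell$-dependent with $\inf_z\mathbb P(z\in S)\ge1-\eta$.*

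*Let $n,K$ be positive integers. Suppose that for each $z\in S$ and $i\le d$ there is a self-avoiding path from $h(z)$ to $h(z+e_i)$ with at most $n$ edges, all of coupling at least $1/n$. Suppose also that no edge lies on more than $K$ of these paths. Then*
$$\mathbb E\,G_{\beta J}(h(0),h(y))\ge V_t(y)\qquad\text{for all }y\in\mathbb Z^d,\ \beta\ge nK\,b(t,n).$$

*Proof.* Take $\varepsilon$ and $b$ from Lemma 3, and take $\eta$ from (C) with $q=1-\varepsilon^d$. Note that $\eta$ does not depend on $n$ or $K$.

Fix a box $\Lambda$ containing $0$ and $y$. Given a set $\xi$ of edges of $\mathbb Z^d$, start from the vertex set $\Lambda$ and replace each edge of $\xi$ inside $\Lambda$ by its own path of $n$ XY edges of coupling $b$. Let $F(\xi)$ be the correlation between $0$ and $y$ in this auxiliary graph. The function $F$ is increasing.

Let $\xi$ be bond percolation of density $1-\varepsilon$, and put $E(S)=\{\{z,z+e_i\}:z\in S,\ i\le d\}$. Let $V_{t,\Lambda}$ be the Villain correlation in $\Lambda$. We claim that
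$$V_{t,\Lambda}(y)\ \le\ \mathbb EF(\xi)\ \le\ \mathbb EF(E(S))\ \le\ \mathbb E\,G_{\beta J}(h(0),h(y)).$$
Letting $\Lambda\uparrow\mathbb Z^d$ then finishes the proof.

*First inequality.* Replace the randomly present paths by Villain edges one at a time, conditioning on the states of the others. At each stage the rest of the weight is a product $W$ of XY and Villain edge weights, so $W\succeq W$. By Lemma 3, no replacement increases the mean correlation.

*Second inequality.* Let $S'$ be the set of $z$ such that $\{z,z+e_i\}\in\xi$ for some $i$. It is site percolation of density $1-\varepsilon^d$, so $S$ dominates it. Moreover $\xi\subset E(S')$.

*Third inequality.* This holds for each realisation. Map the auxiliary graph of $E(S)$ to the true graph by sending $z$ to $h(z)$ and each auxiliary path along the corresponding true path. If the true path is shorter, send the surplus vertices to its endpoint.

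Identify vertices with the same image. This does not decrease the correlation. Loops contribute only constants, and the couplings of parallel edges add. Each true edge in the image thus receives coupling at most $Kb\le\beta/n$, which is at most its coupling in $\beta J$. Monotonicity gives the inequality. $\square$

**Proof of Theorem 1.** Call a vertex $u$ *long* if an open path joins it to a vertex at distance $L$. This event is increasing, depends only on the configuration in $u+\Lambda_L$, and has probability at least $\rho=\rho(p)>0$. Let $S$ be the set of $z\in\mathbb Z^d$ such that

- $Lz+\{0,\dots,L\}^d$ contains a long vertex, and
- any two long vertices of $Lz+\Lambda_{2L}$ are joined by an open path in $Lz+\Lambda_{3L}$.

The event $\{z\in S\}$ depends only on the configuration in $Lz+\Lambda_{3L}$. Its probability tends to $1$ as $L\to\infty$, by the almost sure existence of an infinite cluster and by (B). Fix $L$ with $\mathbb P_p(z\notin S)\le\eta\rho^2$, where $\eta$ is given by Proposition 4 for $\ell=10$.

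Inequality (1) is trivial for $x=0$. Let $x\ne0$ and $y=[x/L]$, so that $y\ne0$ and $x\in Ly+\Lambda_L$. Let $A$ be the event that $0$ and $x$ are both long. Harris' inequality gives $\mathbb P_p(A)\ge\rho^2$, so $\mathbb P_p(z\notin S\mid A)\le\eta$ for all $z$.

Conditioning on $A$ creates dependence only within each of $\Lambda_L$ and $x+\Lambda_L$, or within their union if they meet. These sets have diameter at most $4L$. When $|z-z'|>10$, the boxes $Lz+\Lambda_{3L}$ and $Lz'+\Lambda_{3L}$ are at distance at least $5L$. So $S$ is $10$-dependent under $\mathbb P_p(\cdot\mid A)$.

Put $h(0)=0$ and $h(y)=x$. For every other $z$, let $h(z)$ be the lexicographically first long vertex of $Lz+\Lambda_L$, or $Lz$ if there is none.

Suppose that $A$ holds and $z\in S$. Both $Lz+\Lambda_L$ and $L(z+e_i)+\Lambda_L$ contain $Lz+\{0,\dots,L\}^d$. Hence $h(z)$ and $h(z+e_i)$ are long vertices of $Lz+\Lambda_{2L}$, and an open path in $Lz+\Lambda_{3L}$ joins them. An edge lies in at most $7^d$ of the boxes $Lz+\Lambda_{3L}$.

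So Proposition 4 applies under $\mathbb P_p(\cdot\mid A)$, with $n=(6L+1)^d$ and $K=d\,7^d$. For $\beta\ge\beta_0:=nK\,b(t,n)$, which does not depend on $x$, it gives
$$\mathbb E_p\,G_{\beta\omega}(0,x)\ \ge\ \mathbb P_p(A)\,\mathbb E_p[G_{\beta\omega}(0,x)\mid A]\ \ge\ \rho^2\,V_t(y).$$
This is (1). The lower bounds in (2) follow from (A). The upper bound follows from $G_{\beta\omega}\le G_\beta$ and (D). $\square$

## 5. The other results of Dario and Garban

Nothing in this section is needed for Theorem 1. The almost sure statement [DG, Corollary 1.4] follows from (2), as in [DG], by applying the ergodic theorem to $\sum_{x\in\Lambda_m}G_{\beta\omega}(0,x)$. Two results remain.

### Explicit constants at high density

**Theorem 5.** *For site or bond percolation with $p\ge(1+e^{-2d\beta})^{-1}$, we have $\mathbb E_p\,G_{\beta\omega}(0,x)\ge G_{\beta/4}(0,x)$.*

*Proof.* Work in a finite box. Fix all the percolation variables except one, say $\sigma$, at values in $[0,1]$. The weight is then $We^{\sigma H}$, where $W\succeq W$ and $H\le2d\beta$ is a nonnegative combination of edge cosines. For $0\le\lambda\le1$, write
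$$e^H+\lambda=e^{H/2}\,\big(e^{H/2}+\lambda e^{-H/2}\big).$$
The kernel $H(\alpha-\gamma)$ is positive semidefinite, and the last factor is a power series in $H$ with nonnegative coefficients. So that factor is $\succeq1$, and $e^H+\lambda\succeq e^{H/2}$.

Now repeat Step 3 of Lemma 3 with $\lambda=\frac{1-p}{p}\langle e^H\rangle_W\le1$. It shows that the average over $\sigma$ is at least the value at $\sigma=1/2$. Doing this for each variable leaves the constant coupling $\beta/4$ for sites and $\beta/2$ for bonds. Finally let the box increase to $\mathbb Z^d$. $\square$

This proof is the Wells-inequality argument of [DG], run one variable at a time. Step 3 of Lemma 3 is modelled on it, and one-at-a-time replacement is also used in [Pe].

In $d=2$, take $\beta=4\beta_{BKT}$ and use that the pure XY model satisfies $G_{\beta_{BKT}}(0,x)\ge c/|x|$ [vEL, Theorem 1]. In $d\ge3$, take $\beta$ slightly above $4\beta_c(d)$, where $\beta_c(d)$ is the pure threshold for long-range order. With monotonicity in $\beta$ and (D), this gives [DG, Theorem 1.1 and Corollary 1.2] with their stated constants.

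### Poisson–Voronoi graphs

Let $P$ be a Poisson process of unit intensity in $\mathbb R^d$, and let $\hat x$ be the point of $P$ nearest to $x$. Join two points of $P$ when their Voronoi cells $\mathcal C,\mathcal C'$ meet. As in [DG], let the coupling $J$ be one of the following:

- the constant $1$;
- $f(\operatorname{vol}\mathcal C)f(\operatorname{vol}\mathcal C')$, with $f:\mathbb R_+\to\mathbb R_+$ continuous and strictly increasing;
- the $(d-1)$-dimensional volume of $\mathcal C\cap\mathcal C'$.

In each case the coupling is positive when the two cells share a facet.

**Theorem 6** ([DG, Theorem 1.5])**.** *For large $\beta$, the function $x\mapsto\mathbb E\,G_{\beta J}(\hat0,\hat x)$ is bounded away from $0$ if $d\ge3$. If $d=2$, it lies between $c/(1+|x|)$ and $C(1+|x|)^{-\kappa}$ for some $c,C,\kappa>0$.*

*Proof.* Let $B_z=Lz+(-2L,2L)^d$ and $B_z^+=Lz+[-3L,3L]^d$. Let $S$ be the set of $z\in\mathbb Z^d$ such that

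1. every point of $B_z^+$ is at Euclidean distance less than $L/2$ from $P$;
2. at most $n$ cells meet $B_z$, and every nonzero coupling between two of them lies in $[1/n,n]$.

Under condition 1, a cell meeting $B_z$ has its nucleus within $L/2$ of $B_z$. The cell lies within $L/2$ of its nucleus, since otherwise, by convexity, it would contain a point of $B_z^+$ at distance exactly $L/2$ from $P$. So the cell has diameter at most $L$, lies in $B_z^+$, and is determined by $P\cap(Lz+[-4L,4L]^d)$. Hence $S$ is $8$-dependent. Taking first $L$ and then $n$ large makes $\mathbb P(z\in S)$ as close to $1$ as we wish.

*Lower bound.* For $x\neq0$ let $y=[x/L]$. Put $h(y)=\hat x$, and $h(z)=\widehat{Lz}$ for all other $z$. The cells of $h(z)$ and $h(z+e_i)$ both meet $B_z$. The cells meeting $B_z$ are connected through facets, because removing the faces of codimension at least $2$ does not disconnect an open cube. So Proposition 4 applies with $K=d\,7^d$. For large $\beta$ it gives $\mathbb E\,G_{\beta J}(\hat0,\hat x)\ge V_t([x/L])$, and (A) finishes the lower bound.

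*Upper bound for $d=2$.* The couplings and degrees may be unbounded, so we apply (D) with a function that is flat away from $S$. By (C), we may assume that $S$ dominates site percolation of density $1-2^{-8}$.

Let $\tau(z)$ be the least number of sites of $S$ on a nearest-neighbour path from $0$ to $z$, endpoints included. The function $\tau$ changes by at most $1$ between neighbours and is constant on each component of $\mathbb Z^2\setminus S$.

The probability that some self-avoiding path from $0$ with $j$ sites has fewer than $j/2$ sites in $S$ is at most $4^j\,2^j\,2^{-4j}=2^{-j}$. So, outside an event of probability at most $2^{-N}$,
$$\tau(z)\ge|z|/2\qquad\text{for all }|z|\ge N. \tag{8}$$

Extend $\tau$ to $\mathbb R^2$ by giving it the value $\tau(z)$ on $Q_z=Lz+[-L/2,L/2)^2$. Consider two adjacent cells. Either $\tau$ is constant on their union, or the union meets $\overline{Q_z}$ for some $z\in S$. In the second case both cells meet $B_z$, and $|\tau-\tau(z)|\le6$ on both. We then charge their edge to $z$. Each $z$ is charged at most $n^2$ edges, each with $J\le n$.

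Let $|x|$ be large, put $N=\lfloor(|x|/(4L))^{1/2}\rfloor$, and assume (8). For $s\in(0,1]$ and $u\in P$, set
$$\varphi_u=s\log\min\{\max\{\tau(u),N\},N^2\}.$$
Since $\tau$ varies by at most $12$ on any cell, $\tau(\hat0)\le N$ and $\tau(\hat x)\ge N^2$. So $\varphi_{\hat x}-\varphi_{\hat0}=s\log N$.

Across an uncharged edge, $\varphi$ does not change. Across an edge charged to $z$, it changes by at most $Cs/(N+|z|)$, and not at all if $|z|>3N^2$. The sum in (D) is therefore at most
$$C'\beta n^3\sum_{|z|\le3N^2}\frac{s^2}{(N+|z|)^2}\le C''\beta s^2\log N .$$
Choosing $s\le1/(2C''\beta)$ gives $\mathbb E\,G_{\beta J}(\hat0,\hat x)\le N^{-s/2}+2^{-N}$. $\square$
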